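\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hypertexnames=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{assertion}[equation]{Assertion}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
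\newcommand{\Br}{\operatorname{Bar}}

\title[The string bracket and higher BV operators]{A reduction of the string bracket with higher BV operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuribayashi, Naito, Wakatsuki and Yamaguchi reduced the rational string bracket of a BV-exact manifold to the loop product and the BV operator. Such a reduction holds for every simply-connected closed manifold if higher BV operators are allowed. The number of operators it requires is the nilpotency order of the $S$-action. We prove that this order is at most $\lceil m/2\rceil$ for a rationally elliptic manifold, where $m$ is the total rank of the odd homotopy groups. Every positive integer occurs as the order for an elliptic manifold, and the order is infinite for some simply-connected closed manifold. We also give a BV-exact manifold without positive weights. This solves three of the four problems posed by those authors.
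\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a simply-connected closed manifold and $LM$ its free loop space. Chas and Sullivan \cite{CS} defined the loop product and the BV operator $\Delta$ on $H_*(LM)$, and the {\it string bracket} on the equivariant homology $H_*^{S^1}(LM)$. Throughout, coefficients are rational, and spaces are simply-connected and of finite type.

Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{KNWY} call a space {\it BV-exact} if $\ker\Delta=\im\Delta$ on the reduced loop homology. Their main theorem identifies the string bracket of a BV-exact manifold with the loop product followed by $\Delta$. They show that BV-exactness is equivalent to the triviality of the $S$-action on the reduced equivariant cohomology. Extending a theorem of Vigu\'e-Poirrier \cite{VP} on formal spaces, they deduce it from the existence of positive weights. They also introduce {\it $r$-BV-exactness}, which is equivalent to $S^r=0$, and they ask the following in \cite[Section 1.1]{KNWY}.
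\begin{itemize}
\item[P1.] Does BV-exactness imply the existence of positive weights?
\item[P2.] Is $r$-BV-exactness strictly weaker than $(r-1)$-BV-exactness for all $r>1$?
\item[P3.] Is every space $r$-BV-exact for some finite $r$?
\end{itemize}
Their only non BV-exact example is an elliptic space of Arkowitz and Lupton \cite{AL}, and they leave open whether it is $2$-BV-exact. We know of no later progress on these questions.

The aim of this article is to remove BV-exactness from the reduction and to determine how many operators must then replace $\Delta$. The Gysin sequence gives higher BV operators $\Delta_1=\Delta,\Delta_2,\dots$, and it is a formal matter to express the string bracket with them; see Theorem \ref{thm:reduction}. The substantial question is whether finitely many suffice. Recall that a space is {\it elliptic} if its rational homotopy and its rational homology are both finite dimensional.

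\begin{assertion}
Let $M$ be an elliptic closed manifold and $m=\dim\pi_{\rm odd}(M)\otimes\Q$. Then $M$ is $\lceil m/2\rceil$-BV-exact, and its string bracket is determined by the loop product and the operators $\Delta_1,\dots,\Delta_{\lceil m/2\rceil}$.
\end{assertion}

In particular, the space of Arkowitz and Lupton is $2$-BV-exact. One would like a finite bound for every closed manifold, but there is none.

\begin{assertion}
None of the implications
\[
\text{positive weights}\Longrightarrow\text{BV-exact}\Longrightarrow\text{$2$-BV-exact}\Longrightarrow\text{$3$-BV-exact}\Longrightarrow\cdots
\]
can be reversed, even for elliptic closed manifolds. Moreover, there is a simply-connected closed manifold which is not $r$-BV-exact for any finite $r$.
\end{assertion}

Thus the answers to P1, P2 and P3 are no, yes and no, respectively.

We comment on related work and on the origin of the methods. Goodwillie's theorem \cite{Go} says that each reduced equivariant cohomology class is killed by some power of $S$. Hence P3 asks for an exponent independent of the degree. For ungraded Lie algebras, Cornulier \cite{Co} studied the reduced Koszul map, a low-degree analogue of $S$. He showed that it vanishes in nonzero weights and found a nilpotent Lie algebra for which it is nonzero. Our upper bound adapts Halperin's odd spectral sequence \cite{Ha} to the loop space. Our manifold with non-nilpotent $S$-action starts from a central extension of a Thompson group. Engel and Marcinkowski \cite{EM} used such an extension for a counterexample of type $F_\infty$ to the generalized Burghelea conjecture. In their setting the fundamental group is essential. To reach a simply-connected finite complex, we use the invariant theory of Loday--Quillen and Tsygan \cite{LQ,Ts}, in the form with coefficients due to Hanlon \cite{Hn}, together with Goodwillie's filtration method.

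The article is organized as follows. Section \ref{sect:results} states the results, and Section \ref{sect:prelim} collects known facts. The reduction and the upper bound are proved in Section \ref{sect:proofs}. Section \ref{sect:elliptic} solves P2, and Section \ref{sect:infinite} solves P3. Appendix \ref{app} gives the counterexample to P1.

\subsection{Problems}
The following points are not settled here.
\begin{enumerate}
\item What are the best bounds in Theorem \ref{thm:bound}? The first one is optimal up to a constant factor. The second is attained for $m=4$, but we do not know whether linear growth occurs among elliptic spaces.
\item What is the least dimension of a manifold as in Theorem \ref{thm:infinite}?
\item The fourth problem of \cite{KNWY} asks for an explicit computation of the string bracket of a non BV-exact manifold. Corollary \ref{cor:brackets} gives some nonzero brackets, but not a complete computation.
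\end{enumerate}

\section{String brackets described in terms of higher BV operators}\label{sect:results}

\begin{defn}
The {\it BV height} $h(X)$ of a space $X$ is the least $r\geq0$ such that $S^r=0$ on $\widetilde H^*_{S^1}(LX)=H^*_{S^1}(LX)/H^*(BS^1)$. If there is no such $r$, we put $h(X)=\infty$.
\end{defn}

By \cite[Section 7]{KNWY}, $X$ is $r$-BV-exact if and only if $h(X)\leq r$.

Let $M$ be a closed manifold of dimension $d$. Write $H=H_*(LM)$ and $\cH=H^{S^1}_*(LM)$. The Gysin sequence is
\[
\cdots\longrightarrow H\xrightarrow{\ p\ }\cH\xrightarrow{\ S\ }\cH\xrightarrow{\ \mu\ }H\longrightarrow\cdots .
\]
We have $\Delta=\mu p$, and the string bracket is $[a,b]=(-1)^{|a|-d}p(\mu a\bullet\mu b)$, where $\bullet$ is the loop product. Put
\[
Z_j=p^{-1}(\im S^j),\qquad B_j=\mu(\ker S^j),\qquad B_\infty=\textstyle\bigcup_jB_j .
\]
The $j$th {\it higher BV operator} $\Delta_j\colon Z_{j-1}\to H/B_{j-1}$ is defined by $\Delta_jx=\mu a$, where $S^{j-1}a=px$. Its kernel is $Z_j$ and its image is $B_j/B_{j-1}$. These operators give the differentials of Connes' spectral sequence, and $\Delta_1=\Delta$.

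\begin{thm}\label{thm:reduction}
Let $M$ be a simply-connected closed manifold of dimension $d>0$, and let $h(M)\leq r\leq\infty$.
\begin{itemize}
\item[(i)] Let $Q$ be a graded complement of $\im\Delta$ in $B_r$, with degrees lowered by one. There is an isomorphism $\cH\cong H/B_r\oplus Q\oplus\mathfrak a$ under which $\mathfrak a$ is central and the string bracket of $a=(x,q)$ and $a'=(x',q')$ is
\[
[a,a']=(-1)^{|a|-d}\,(\Delta x+q)\bullet(\Delta x'+q')\ \in\ H/B_r .
\]
\item[(ii)] For finite $j$, one has $Z_j=B_j$ in positive degrees if and only if $h(M)\leq j$. Hence, if $r$ is finite, a bracket $[a,b]$ of positive degree vanishes exactly when $\Delta_1,\dots,\Delta_r$ successively vanish on $\mu a\bullet\mu b$.
\end{itemize}
\end{thm}

For $r=1$ we have $Q=0$, and $\Delta$ identifies the positive part of $H/B_1$ with that of $\ker\Delta$. This case is the reduction of \cite{KNWY}. The next three theorems are our main results.

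\begin{thm}\label{thm:bound}
Suppose that $m=\dim\pi_{\rm odd}(X)\otimes\Q$ and $n=\dim\pi_{\rm even}(X)\otimes\Q$ are finite. Then $h(X)\leq\lceil (m+n)/2\rceil$. If $X$ is elliptic, then $h(X)\leq\lceil m/2\rceil$.
\end{thm}

An elliptic space satisfies $m\leq\operatorname{cat}_0X$ by \cite[Section 32]{FHT}. So its BV height is also at most $\lceil\frac12\operatorname{cat}_0X\rceil$. The non BV-exact space of \cite[Appendix A]{KNWY} has $m=4$, and therefore its BV height is exactly $2$.

\begin{thm}\label{thm:prescribed}
{\rm (i)} For every integer $r\geq1$, there is a simply-connected elliptic closed manifold of BV height $r$.

{\rm (ii)} For every $k\geq1$, there is a space $X$ with $\dim\pi_*(X)\otimes\Q=80k+2$ and $h(X)>k$.
\end{thm}

\begin{thm}\label{thm:infinite}
There is a simply-connected closed smooth manifold of infinite BV height.
\end{thm}

The higher operators are needed for the string bracket itself, and not only for the description of the vector space $\cH$.

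\begin{cor}\label{cor:brackets}
For each $2\leq r\leq\infty$, there is a simply-connected closed manifold of BV height $r$ with the following property. For every $1\leq j<r$, there are classes $a,b\in\cH$ such that $[a,b]$ is nonzero and of positive degree, while $\Delta_1,\dots,\Delta_j$ vanish on $\mu a\bullet\mu b$. If $r$ is finite, the manifold can be taken elliptic.
\end{cor}

\section{Preliminaries}\label{sect:prelim}

\subsection{Sullivan models}
Let $A=(\wedge V,d)$ be the minimal model of $X$. We also write $h(A)$ for $h(X)$. Put $\cL=\wedge(V\oplus\overline V)$, where $|\bar v|=|v|-1$. Let $s$ be the derivation with $sv=\bar v$ and $s\bar v=0$. Let $\delta$ be the derivation extending $d$ with $\delta s+s\delta=0$. Then $(\cL,\delta)$ is a model for $LX$, and
\[
\cE=(\cL[u],\ D=\delta+us),\qquad |u|=2,
\]
is a model for the Borel construction, in which $S$ is multiplication by $u$; see \cite{VB}. We write $\cL^{(i)}=\wedge V\otimes\wedge^i\overline V$, $\tilde\cL=\wedge^+(V\oplus\overline V)$ and $\tilde\cE=\tilde\cL[u]$. The complex $(\tilde\cL,s)$ is acyclic.

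The following lemma is the argument of \cite{VP} and \cite[Section 4]{KNWY}, with weight zero allowed.

\begin{lem}\label{lem:weights}
Suppose that $V$ has a grading by non-negative weights which $d$ preserves. Let $A_0$ be the part of $A$ of weight zero. Then $h(A_0)\leq h(A)\leq\max\{h(A_0),1\}$.
\end{lem}

\begin{proof}
The complex $\tilde\cE$ splits by weight, and its part of weight zero is the corresponding complex for $A_0$. Let $e$ be the derivation with $e(v)=e(u)=0$ and $e(\bar v)=\operatorname{wt}(v)v$. Then $De+eD$ is multiplication by $wu$ in weight $w$.
\end{proof}

In particular, if $h(X)\geq1$, taking the product with an odd sphere does not change $h(X)$.

The {\it pure differential} $d_\sigma$ vanishes on $V^{\rm even}$ and sends $y\in V^{\rm odd}$ to the component of $dy$ in $\wedge V^{\rm even}$. If $\dim V<\infty$, then $A$ is elliptic if and only if $\wedge V^{\rm even}/(d_\sigma V^{\rm odd})$ is finite dimensional. Elliptic models satisfy Poincar\'e duality. For these two facts, see \cite{Ha} and \cite[Section 32]{FHT}. By \cite[Theorem 13.2]{Su} and \cite{Ba}, an elliptic model whose formal dimension is at least $5$ and not divisible by $4$ is the model of a simply-connected closed smooth manifold.

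\subsection{Cyclic homology}
Let $A$ be a non-negatively graded chain algebra. Write $C(A)=\bigoplus_mA^{\otimes(m+1)}$ for its Hochschild complex, $\partial$ for the total differential and $B$ for Connes' operator. The cyclic homology $HC_*(A)$ is computed by the $(\partial,B)$-bicomplex, and also by Connes' quotient $C^\lambda(A)$ of $C(A)$. If $A=\Q\oplus I$ is augmented, then $HC_*(A)=HC_*(\Q)\oplus H_*(C^\lambda(I))$. We call the second summand the reduced cyclic homology; see \cite[Chapter 2]{Lo}. We use two results of Goodwillie \cite{Go}; see also \cite{BF} and \cite[Section 4.1]{Lo}.
\begin{itemize}
\item[(G1)] If $A$ has a weight grading preserved by the differential, then $S$ vanishes on the part of $HC_*(A)$ of nonzero weight.
\item[(G2)] There is an isomorphism $HC_*(C_*(\Omega X))\cong H_*^{S^1}(LX)$ compatible with $S$.
\end{itemize}
A free dg Lie algebra $L$ on finitely many generators of positive degree is the Quillen model of a simply-connected finite complex $X$. Its enveloping algebra $UL$ is quasi-isomorphic to $C_*(\Omega X)$; see \cite[Sections 24 and 26]{FHT}.

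\section{Proofs of the reduction and the upper bound}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
A constant loop gives a splitting $\cH=\tilde\cH\oplus H_*(BS^1)$ compatible with $S$. The second summand lies in $\im S$, so $\mu$ vanishes on it. The operator $S$ is locally nilpotent on $\tilde\cH$, and $S^r\tilde\cH=0$ if $r$ is finite. Hence $B_r=\im\mu=\ker p$, and $p$ identifies $H/B_r$ with $\ker S$.

We have $\mu(\ker S)=\im\Delta$. Lift $Q$ to $\cH$ along $\mu$, and choose a complement $\mathfrak a$ of $\ker S\cap\im S$ in $\im S=\ker\mu$. Then $\cH=\ker S\oplus Q\oplus\mathfrak a$. The map $\mu$ equals $\Delta$ on the first summand, the inclusion on the second and zero on the third. This proves (i).

If $h(M)\leq j$, then $\im S^j=H_*(BS^1)$. So $Z_j=\ker p\oplus H_0(LM)=B_j\oplus H_0(LM)$. If $h(M)>j$, local nilpotence gives an element
\begin{equation}\label{eq:c}
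0\neq c\in S^j\tilde\cH\cap\ker S .
\end{equation}
Write $c=pe$. Then $e$ has positive degree and lies in $Z_j$ but not in $B_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $(\wedge V,d)$ be the minimal model. Define a grading $\kappa$ on $\cE$ by
\[
\kappa(y)=1,\quad \kappa(\bar x)=-1,\quad \kappa(x)=\kappa(\bar y)=\kappa(u)=0
\qquad(x\in V^{\rm even},\ y\in V^{\rm odd}).
\]
The generators with $\kappa\neq0$ are exactly those of odd degree. Hence $-n\leq\kappa\leq m$, and $\kappa$ has the parity of the degree. Let $\delta_\sigma$ and $D_\sigma$ be the differentials associated with $d_\sigma$. Both $s$ and $\delta_\sigma$ lower $\kappa$ by exactly one, while $D-D_\sigma$ raises it by at least one.

The pure model has the positive weights $\operatorname{wt}(x)=|x|$ and $\operatorname{wt}(y)=|y|+1$. By Lemma \ref{lem:weights}, $u$ acts trivially on $H(\tilde\cE,D_\sigma)$. Therefore Connes' exact sequence shows that
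\[
s\colon H(\tilde\cL,\delta_\sigma)\longrightarrow H(\tilde\cE,D_\sigma)
\]
is surjective. It follows that $H(\tilde\cE,D_\sigma)$ vanishes for $\kappa\geq m$.

Suppose that $X$ is elliptic. Then $H(\wedge V,d_\sigma)$ is the Koszul homology of $m$ elements which generate an ideal of depth $n$. So it vanishes for $\kappa>m-n$. Filtering $\cL$ by the degree in $\wedge\overline V$, where $\kappa\leq0$, we see that $H(\cL,\delta_\sigma)$ also vanishes for $\kappa>m-n$. In this case $H(\tilde\cE,D_\sigma)$ vanishes for $\kappa\geq m-n$. Put $b=m-n$ if $X$ is elliptic and $b=m$ otherwise.

Let $G^j\subset H(\tilde\cE,D)$ consist of the classes of cocycles all of whose components have $\kappa\geq j$. If $z=z_j+z_{j+2}+\cdots$ is such a cocycle, then $D_\sigma z_j=0$. For $j\geq b$, the element $z_j$ is $D_\sigma$-exact, so $G^j=G^{j+1}$. Thus $G^b=G^{m+1}=0$. For any $j$, we can write $uz_j=D_\sigma w$ with $\kappa(w)=j+1$. Then $uz-Dw$ has $\kappa\geq j+2$, so $uG^j\subset G^{j+2}$. Since $G^{-n}$ is the whole cohomology, $u^r=0$ as soon as $2r\geq b+n$.
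\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:brackets}]
Take $M$ of BV height $r$ from Theorem \ref{thm:prescribed} or \ref{thm:infinite}. The product $M'=M\times S^3\times S^3$ has the same BV height. Its loop homology is the tensor product of the BV algebras of $M$ and $S^3\times S^3$.

Let $\sigma_1,\sigma_2$ be the classes of the constant loops in the two spheres. They are killed by $\Delta$, and $S^3\times S^3$ is BV-exact. So $\sigma_i=\Delta\alpha_i$ for some $\alpha_i$. Choose $c=pe$ as in \eqref{eq:c}, and note that $\Delta e=0$. Put $a=p([M]\times\alpha_1)$ and $b=p(e\times\alpha_2)$. Then
\[
\mu a\bullet\mu b=\pm([M]\times\sigma_1)\bullet(e\times\sigma_2)=\pm e\times[{\rm pt}].
\]
Up to sign, $[a,b]$ is the image of $c$ under the inclusion of the retract $M\subset M'$. Hence it is nonzero and lies in $\im S^j$.
\end{proof}

\section{Elliptic manifolds of prescribed BV height}\label{sect:elliptic}

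\subsection{Flat classes}
The definitions of $\cL$ and $\cE$ make sense for a free commutative DGA $A$ with generators in arbitrary integer degrees. They also make sense after inverting even generators which are cocycles. Let $\cE_k(A)$ be the quotient of the sub-DGA $\bigoplus_{i\geq0}\cL^{(i)}u^i$ of $\cE$ by the terms with $i>k$. We call a class in $H(A)$ {\it $k$-flat} if it lifts to $H(\cE_k(A))$. The $k$-flat classes form a subalgebra, and morphisms preserve them.

\begin{lem}\label{lem:flat}
If a simply-connected minimal model $A$ has a nonzero $k$-flat class of positive degree, then $h(A)>k$.
\end{lem}

\begin{proof}
There is an element $\omega\in\bigoplus_i\cL^{(i)}u^i$ whose constant term represents the class and for which $D\omega=u^{k+1}\sigma$. The element $\sigma$ is a cocycle. Suppose that $u^k\sigma=D\tau$. We may take $\tau\in\bigoplus_i\cL^{(i+1)}u^i$. Then $\omega-u\tau$ is a cocycle in $\bigoplus_i\cL^{(i)}u^i$. This complex has no cohomology in positive degrees because $(\tilde\cL,s)$ is acyclic. So the constant term of $\omega$ is exact, which is a contradiction.
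\end{proof}

Let $\cU=\wedge(x_1,x_2,w,v_1,v_2,\gamma,y,y')$. Here $\gamma$ has degree $1$, the elements $y,y'$ have degree $-1$, and the other generators have degree $0$. The generators $x_1,x_2,w,\gamma$ are cocycles, and
\[
dv_1=\gamma x_2,\quad dv_2=-\gamma x_1,\quad dy=x_1v_1+x_2v_2-1,\quad dy'=w^2-x_1x_2w .
\]

\begin{lem}\label{lem:unit}
There is a nonzero class $\lambda\in H^1(\cU)$ which is $k$-flat for every $k$.
\end{lem}

\begin{proof}
Each $(\cL^{(i)},\delta)$ is a complex of free $\Q[x_1,x_2]$-modules. It is acyclic modulo $(x_1,x_2)$, since there $dy=-1$. Hence its tensor product with any module on which $x_1,x_2$ act locally nilpotently is acyclic. It follows that the total complex of
\[
K\longrightarrow K[x_1^{-1}]\oplus K[x_2^{-1}]\longrightarrow K[(x_1x_2)^{-1}]
\]
is acyclic for $K=\cL^{(i)}$, and therefore for $K=\cE_k(\cU)$. We obtain compatible Mayer--Vietoris sequences for $\cE_k(\cU)$ and $\cU$.

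After inverting $x_1$, we may replace the generators $v_1,\gamma$ by $dy,dv_2$. Thus $H(\cU[x_1^{-1}])$ is the localization of $\Q[x_1,x_2,w]/(w^2-x_1x_2w)$ at $x_1$. The same holds for $x_2$. The idempotent $\varepsilon=w/x_1x_2$ is not a sum of elements of these two localizations. So its image $\lambda$ under the connecting map is nonzero.

It remains to see that $\varepsilon$ is $k$-flat. The map $\cE_k(\cU)\to\cU$, localized at $x_1x_2$, is a composite of square-zero extensions of commutative DGAs. The connecting map of such an extension is a derivation, so it kills idempotents. A lift of an idempotent class can then be corrected to an idempotent. Hence $\varepsilon$ lifts through all the extensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prescribed} {\rm (ii)}]
The cohomology of $\cU^{\otimes10k}$ contains an exterior algebra on $10k$ copies of $\lambda$. Divide them into $k$ groups of eight and $k$ groups of two. Let $\beta_0$ be the sum of the products of the groups of eight, and define $\beta_1$ similarly with the groups of two. These classes are $k$-flat, of degrees $8$ and $2$, and they generate the subalgebra
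\[
\Theta=\Q[\beta_0,\beta_1]/(\beta_0^{k+1},\beta_1^{k+1}).
\]
Choose cocycles $\tilde b_i\in\cE_k(\cU^{\otimes10k})$ whose constant terms $b_i$ represent $\beta_i$. Put
\[
\mathcal A=\cU^{\otimes10k}\otimes\Q[t^{\pm1}]\otimes\wedge(z),\qquad |t|=6,\quad dt=0,\quad dz=b_0+tb_1 .
\]
In $\cE_k(\mathcal A)$, set $g=\tilde b_0+t\tilde b_1$, $\rho=g-Dz$ and $P=\sum_{i=0}^{k-1}g^i\rho^{k-1-i}$. The element $\rho$ is divisible by $u$. The element $Dg=D\rho$ is divisible by $\bar t$, and $g^k-\rho^k=(Dz)P$. For $N\geq0$, define
\[
\omega_N=\int_0^t\tau^N(\tilde b_0+\tau\tilde b_1)^k\,d\tau\ +\ u\bar t\,t^NzP .
\]
Since $\bar t^{\,2}=0$, we have
\[
D\omega_N=u\bar t\,t^Ng^k-u\bar t\,t^N(Dz)P=u\bar t\,t^N\rho^k=0 .
\]
We have $\beta_0=-t\beta_1$ in $H(\mathcal A)$. So the constant term of $\omega_N$ represents
\[
\Big(\int_0^1\tau^N(\tau-1)^k\,d\tau\Big)\,t^{N+k+1}\beta_1^k .
\]
The integral is nonzero. The algebra $\Theta$ is self-injective, so it is a direct summand of $H(\cU^{\otimes10k})$ as a $\Theta$-module. By the Gysin sequence, $H(\mathcal A)$ therefore contains
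\[
\Theta[t^{\pm1}]/(\beta_0+t\beta_1)=\Q[t^{\pm1},\beta_1]/(\beta_1^{k+1}).
\]
Thus the class above is nonzero.

Order the generators $v\neq t$ of $\mathcal A$ so that $dv$ involves only $t$ and earlier generators. Let $A\subset\mathcal A$ be generated by $t$ and the elements $t^{m_v}v$, where the integers $m_v\geq2$ increase sufficiently fast. Then $A$ is a minimal Sullivan algebra on $80k+2$ generators of degree at least $6$. We have $\cE_k(A)\subset\cE_k(A)[t^{-1}]=\cE_k(\mathcal A)$. The elements $t^{-N}\omega_N$ lie in a finite dimensional space independent of $N$. So $\omega_N\in\cE_k(A)$ for large $N$, and Lemma \ref{lem:flat} gives $h(A)>k$.
\end{proof}

\begin{lem}\label{lem:ellipticize}
For every $k$, there is an elliptic minimal model with generators of degree at least $6$ and BV height greater than $k$.
\end{lem}

\begin{proof}
Start from the algebra $A$ above, and fix a large integer $q$. For each even generator $a$ with $da=0$, adjoin an odd generator with differential $a^q$. Every other even generator $v$ satisfies $dv=\gamma x$, where $\gamma$ is an odd cocycle and $x$ is an even cocycle of positive degree. For such a $v$, adjoin odd generators $y_0,\dots,y_q$ with
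\[
dy_j=x^jv^{q-j}+(q-j)\gamma y_{j+1}.
\]
One has $d^2=0$ because $\gamma^2=0$. The ideal generated by the pure differentials now contains the $q$th power of every even generator. So the new model is elliptic. The new generators have degree at least $6q-1$, so the $k$-flat class remains nonzero for large $q$.
\end{proof}

\subsection{Intermediate values}

\begin{lem}\label{lem:odd}
If $a$ is an odd generator of a minimal model $A$ with $da=0$, then $h(A)\leq h(A/(a))+1$.
\end{lem}

\begin{proof}
The kernel of $\tilde\cE(A)\to\tilde\cE(A/(a))$ is the ideal $(a,\bar a)$. Multiplication by $a/\bar a$ is a well-defined operator on this ideal, since $a^2=0$. As $D(a/\bar a)=u$, it is a null-homotopy of $u$. The long exact sequence gives the result.
\end{proof}

\begin{lem}\label{lem:even}
Let $x$ be an even generator of a minimal model $A$ with $dx=0$ and $|x|\geq6$. Put
\[
A_K=A\otimes_{\Q[x]}\wedge(a_1,b_1,\dots,a_K,b_K),\qquad x\mapsto\textstyle\sum_ia_ib_i,
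\]
where $a_i,b_i$ are cocycles of degrees $3$ and $|x|-3$. If $r$ is an integer with $h(A)\geq r$, then $h(A_K)\geq r$ for large $K$.
\end{lem}

\begin{proof}
Let $GL_K$ act on the $a_i$ by the standard representation and on the $b_i$ by its dual. We apply the two fundamental theorems of invariant theory. In degrees at most $2K$, the invariants of $\wedge(a_i,\bar a_i,b_i,\bar b_i)$ are freely generated by the four pairings between $a,\bar a$ and $b,\bar b$. Equivalently, they are freely generated by $x$, $\bar x$, $e=\sum\bar a_ib_i$ and $se$. In this range, $\cE(A_K)^{GL_K}=\cE(A)\otimes\wedge(e,se)$ with $De=u\,se$, and this complex retracts onto $\cE(A)$. Hence $H(\tilde\cE(A))\to H(\tilde\cE(A_K))$ is injective in a range which grows with $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prescribed} {\rm (i)}]
Consider the simply-connected elliptic minimal models which have no even generator of degree less than $6$ and whose BV height is at least $r$. They exist by Lemma \ref{lem:ellipticize}. Choose one, say $A$, with the fewest generators, and let $v$ be a generator of least degree. The criterion in terms of $d_\sigma$ shows that $A/(v)$ is elliptic. Hence $h(A/(v))<r$.

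If $v$ is odd, then $h(A)=r$ by Lemma \ref{lem:odd}. If $v$ is even, take $A_K$ from Lemma \ref{lem:even} with $x=v$, and set $a_1,b_1,\dots,a_K,b_K$ equal to zero one at a time. This gives a sequence of elliptic models from $A_K$ to $A/(v)$. The BV height drops by at most one at each step, so it equals $r$ at some step.

Finally, take the product with $S^5$ or $S^7$ so that the formal dimension is not divisible by $4$. The resulting model is realized by a closed manifold.
\end{proof}

\section{A manifold of infinite BV height}\label{sect:infinite}

We first construct a connected associative chain algebra on whose reduced cyclic homology $S$ is not nilpotent. We then pass to a Lie algebra of matrices over it. Finally, we show that a finitely generated Lie model retains a fixed fraction of each long $S$-tower.

Gradings in this section are homological. A {\it filtered} complex has a second grading, the {\it level}, and its differential lowers the level by at least one. Products do not raise the level. We write $F_p$ for the span of the elements of level at most $p$. The symbol $\gr$ means that we keep only the part of the differential which lowers the level by exactly one, and the part of the product which preserves it. If levels are non-negative and $\gr$ is acyclic, then every cycle in $F_p$ bounds in $F_{p+1}$.

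The suspension $\Sigma$ raises degree and level by one. The level of $a_0\otimes\dots\otimes a_m$ in $C(A)$ or $C^\lambda(A)$ is $m$ plus the sum of the levels of the $a_i$.

\subsection{An associative algebra}
Let $G$ be Thompson's group of piecewise linear homeomorphisms of the circle, usually denoted by $T$. It is finitely presented and of type $FP_\infty$ by \cite{Br}. By \cite{GS},
\[
H^*(G;\Q)=\Q[\alpha,\chi]/(\alpha\chi),\qquad|\alpha|=|\chi|=2 .
\]
Let $\Gamma$ be a central extension of $G$ by $\langle g\rangle\cong\Z$ whose rational class is a nonzero multiple of $\alpha+\chi$. This class is not a zero divisor. By the Gysin sequence, $H_*(\Gamma;\Q)$ is concentrated in even degrees. Put $k=\Q[g^{\pm1}]$. The $k$-algebra $\Q\Gamma$ is graded by the group $G$.

\begin{lem}\label{lem:resolution}
There is a quasi-isomorphism $\Omega=(k\otimes T(W),d)\to\Q\Gamma$ of $G$-graded chain algebras over $k$, where $W=\bigoplus_{j\geq0}W_j$ and each $W_j$ is finite dimensional.
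\end{lem}

\begin{proof}
A finite monoid presentation of $G$ gives $W_0$ and $W_1$. Suppose that $j\geq1$ and that $\Omega'=k\otimes T(W_{\leq j})$ satisfies $H_0(\Omega')=\Q\Gamma$ and $H_i(\Omega')=0$ for $0<i<j$. Put $\Lambda=\Q\Gamma\otimes_k\Q\Gamma^{\rm op}$. The standard bimodule resolution of a tensor algebra represents $\Q\Gamma\otimes^{\mathbb L}_{\Omega'}\Q\Gamma$ by a complex of finitely generated free $\Lambda$-modules in degrees $0,\dots,j+1$. Its homology is $\Q\Gamma$ in degree $0$, zero in degrees $1,\dots,j$, and $H_j(\Omega')$ in degree $j+1$.

The ring $\Lambda$ is the group algebra of $(\Gamma\times\Gamma)/\langle(g,g)\rangle$. The module $\Q\Gamma$ is induced from the trivial module of the diagonal subgroup $G$, so it is of type $FP_\infty$. By Schanuel's lemma, $H_j(\Omega')$ is a finitely generated $\Lambda$-module. We use $W_{j+1}$ to kill finitely many $G$-homogeneous generators.
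\end{proof}

Let $T(y)$ be the free associative algebra on an element $y$ of degree $1$. Define
\[
\cR=\Omega\otimes T(y),\qquad dy=g-1,\qquad\zeta=y^2 .
\]
The element $\zeta$ is a central cycle of degree $2$. The algebra $\cR$ is $G$-graded, with $y$ in the component of the identity. It has a basis of monomials $\zeta^ay^\epsilon g^b\omega$, where $a\geq0$, $\epsilon\in\{0,1\}$, $b\in\Z$ and $\omega$ is a word in a basis of $W$. We give this monomial the level $\epsilon+|\omega|$. Then $\cR$ is a filtered algebra.

Let $R'\subset\cR$ be the subalgebra generated by
\[
\zeta,\quad\zeta g,\quad\zeta g^{-1},\quad\zeta y,\quad\zeta^{m_w}w\quad(w\text{ in the basis of }W).
\]
The integers $m_w\geq1$ are chosen inductively so that $R'$ is closed under $d$. The algebra $R'$ is of finite type, with $R'_0=\Q$ and $R'_1=0$. Every element of $\cR$ is carried into $R'$ by a power of $\zeta$.

\begin{prop}\label{prop:tower}
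Let $\xi$ be a positive power of $\zeta$. For each $\ell\geq1$, there is a cycle $z\in F_{4\ell}C^\lambda(\xi R')$ such that $S^\ell[z]\neq0$ in $HC_*(\cR)$.
\end{prop}

Let $A$ be either $\cR$ or $\Q\oplus\xi R'$. It is a free module over $P=\Q[\xi]$ with a basis of monomials. Until the proposition is proved, $C(A)$ denotes the direct summand of the Hochschild complex spanned by the tensors whose $G$-degrees have product $1$. Write $\xi_i$ for multiplication by $\xi$ in the $i$th factor of $A^{\otimes(m+1)}$. Let $J\subset\Q[\xi_0,\dots,\xi_m]$ be the ideal generated by the differences $\xi_i-\xi_0$. Then
\[
\cD_\xi(A)=C(A)/J^2C(A)
\]
inherits $\partial$, $B$ and the level. We regard it as a $P$-module by means of $\xi_0$, so that $\partial$ is $P$-linear.

\begin{lem}\label{lem:J}
The complex $\gr J^2C(A)$ is acyclic.
\end{lem}

\begin{proof}
We may replace $A$ by $\gr A$. The $J$-adic filtration is finite in each degree. Since $A$ is $P$-free, its $i$th quotient is, in simplicial degree $m$, a summand of
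\[
\Sym^i(V_m)\otimes A^{\otimes_P(m+1)},
\]
where $V_m$ is the span of the differences $\xi_a-\xi_0$. The simplicial vector space $V_\bullet$ is the reduced chain complex of the simplicial circle. By the Eilenberg--Zilber theorem, the homology of $\Sym^iV_\bullet$ is the $i$th exterior power of a line. It vanishes for $i\geq2$, and a second application of that theorem finishes the proof.
\end{proof}

Consequently, every cycle of $F_p\cD_\xi(A)$ lifts to a cycle of $F_pC(A)$. Moreover, if $q>p$, a cycle of $F_pC(A)$ which bounds in $F_q\cD_\xi(A)$ also bounds in $F_qC(A)$.

\begin{lem}\label{lem:odd-cycles}
Every cycle of odd degree in $F_pC(\cR)$ bounds in $F_{p+3}C(\cR)$. The class of $\zeta^N$ in $HC_*(\cR)$ is nonzero for every $N$.
\end{lem}

\begin{proof}
The element $g-1$ is not a zero divisor in $\Q\Gamma$, so $\cR/\zeta\to\Q G$ is a quasi-isomorphism. Hence $C(\cR)/\zeta_0$ is quasi-isomorphic to the identity component of the Hochschild complex with coefficients in $\Q G$. That component is the bar complex computing $\Tor^{\cR}(\Q,\Q)$. Filtering by powers of $y$ gives a spectral sequence converging to this Tor from
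\[
H_*(\Gamma;\Q)\otimes(\Q\oplus\Q\,\Sigma y),
\]
which is concentrated in even degrees. So $C(\cR)/\zeta_0$ has no odd homology. By the long exact sequence, $\zeta$ is surjective on the odd homology of $C(\cR)$ and injective on the even homology. The odd homology is bounded below, and therefore zero. Also $[\zeta^N]\neq0$ in Hochschild homology. Connes' exact sequence now shows that this summand of $HC_*(\cR)$ vanishes in odd degrees and contains the Hochschild homology. This proves the second assertion.

The complex $\cD=\cD_\zeta(\cR)$ consists of free graded $\Q[\zeta]$-modules, is bounded below and has no odd homology. Graded submodules of $\cD$ are free. So there is a $\Q[\zeta]$-linear map $\sigma$ of degree one on $\cD$ with $\partial\sigma c=c$ for all odd cycles $c$. Modulo $J^2$, the ring $\Q[\zeta_0,\dots,\zeta_m]$ is generated over $\Q[\zeta_0]$ by elements of degree at most $2$. Thus $F_p\cD$ is generated over $\Q[\zeta]$ by elements of degree at most $p+2$. The level never exceeds the degree, and multiplication by $\zeta$ preserves the level. Hence $\sigma(F_p\cD)\subset F_{p+3}\cD$. Lemma \ref{lem:J} gives the first assertion.
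\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Put $A=\Q\oplus\xi R'$ and $\cD=\cD_\xi(A)$. We note two properties of $\cD$.

(a) {\it If $c\in F_p\cD$ is an odd cycle, then $\xi^ac$ bounds in $F_{p+3}\cD$ for some $a$.} Indeed, $c$ bounds in $F_{p+3}\cD_\xi(\cR)$ by Lemmas \ref{lem:J} and \ref{lem:odd-cycles}. The map $\cD\to\cD_\xi(\cR)$ preserves levels and becomes an isomorphism when all the $\xi_i$ are inverted. Modulo $J^2$, this is the same as inverting $\xi_0$.

(b) {\it The operator $B$ carries a finitely generated $P$-submodule of $F_p\cD$ into a finitely generated $P$-submodule of $F_{p+1}\cD$.} Indeed, the cyclic operators and the degeneracies are semilinear over the rings $\Q[\xi_0,\dots,\xi_m]/J^2$, and these rings are finite $P$-modules.

We construct finitely generated graded $P$-submodules $E_i\subset F_{4i}\cD$ with the following property. For each $i$ and all sufficiently large $N$, there are homogeneous elements
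\begin{equation}\label{eq:zigzag}
z_0=\xi^N,\qquad z_j\in E_j,\qquad\partial z_j+Bz_{j-1}=0\qquad(1\leq j\leq i).
\end{equation}
Take $E_0=P$. Given $E_i$, use (b) to choose a finitely generated graded submodule of $F_{4i+1}\cD$ containing $B(E_i)$. Its odd cycles form a finitely generated $P$-module, with homogeneous generators $c_1,\dots,c_q$ say. By (a), there is an integer $a$ such that $\xi^ac_j=\partial e_j$ with $e_j\in F_{4i+4}\cD$ for all $j$. Let $E_{i+1}$ be generated by the $e_j$. The element $Bz_i$ is an odd cycle whose degree tends to infinity with $N$. For large $N$, it is therefore a $P$-linear combination of the $\xi^ac_j$. This gives $z_{i+1}$.

Fix $N$ for which \eqref{eq:zigzag} holds with $i=\ell$. By Lemma \ref{lem:J}, the $z_j$ lift successively to elements of $F_{4j}C(A)$ satisfying the same equations. They form a cycle in the $(\partial,B)$-bicomplex, and $S^\ell$ sends its class to $[\xi^N]$. The reduced component of this class is represented by the image $z$ of $z_\ell$ in $C^\lambda(\xi R')$, obtained by deleting the tensors with an entry $1$. Since the augmentation kills $\xi^N$, we have $S^\ell[z]=[\xi^N]$. This is nonzero in $HC_*(\cR)$ by Lemma \ref{lem:odd-cycles}.
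\end{proof}

\subsection{Matrices of unbounded size}
We enlarge $R'$ so that it contains matrices of every size. Let
\[
\mathcal O=\Q\langle a_1,a_2,a_1^*,a_2^*\rangle/(a_i^*a_j-\delta_{ij})
\]
be the Cohn algebra, in degree and level zero. It has the basis $a_va_w^*$, where $v,w$ are words in $\{1,2\}$ and $a_w^*$ is the product of the starred letters in reverse order.

The functional $\tau(a_va_w^*)=\delta_{vw}$ is a trace. To see this, take basis elements $x$ and $x'$. Both $\tau(xx')$ and $\tau(x'x)$ vanish unless $x$ and $x'$ have inverse images in the free group on $a_1,a_2$. In that case $x=a_{vp}a_{wp}^*$ and $x'=a_{wq}a_{vq}^*$. Both values are then $1$ if one of $p,q$ is a prefix of the other, and $0$ otherwise. The trace induces a map of cyclic modules
\[
\tau_*\colon C(\cR\otimes\mathcal O)\to C(\cR),\qquad
\textstyle\bigotimes_i(r_i\otimes x_i)\mapsto\tau(x_0\cdots x_m)\bigotimes_ir_i .
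\]

Let $R\subset\cR\otimes\mathcal O$ be generated by $R'$ and the four elements $\zeta a_i$, $\zeta a_i^*$. Let $I$ be its augmentation ideal. Then $I$ is of finite type and is concentrated in degrees at least $2$. The elements $a_va_w^*$, for $v,w$ of length $j$, are matrix units. With $n=2^j$, they give a filtered homomorphism
\begin{equation}\label{eq:phi}
\varphi\colon M_n(\zeta^{2j}R')\longrightarrow I ,
\end{equation}
and $\tau_*\varphi_*$ is the generalized trace map.

We write $\Br(I)=T(\Sigma I)$ for the bar complex.

\begin{lem}\label{lem:bar}
The homology of $\Br(\gr I)$ is finite dimensional in each level.
\end{lem}

\begin{proof}
Discard the internal differential and filter by the length of the words $a_va_w^*$. The resulting spectral sequences bound this homology by $\Tor(\Q,\Q)$ over the tensor product of the three algebras
\[
\Q[\zeta,\zeta g,\zeta g^{-1}]\otimes\wedge(\zeta y),\qquad T(\zeta^{m_w}w),\qquad\Q\langle\zeta a_i,\zeta a_i^*\rangle/(\zeta a_i^*\cdot\zeta a_j).
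\]
The first is finitely generated and graded commutative. So each $\Tor_i$ is finite dimensional, and it has level at least $i$. The second is free, with finitely many generators in each level. The third is a monomial algebra whose relations have no overlaps, so its Tor is finite dimensional.
\end{proof}

\subsection{The fibre of the trace}
Let $I'$ be a filtered chain algebra without unit, of finite type, with non-negative levels and degrees at least $2$. The Chevalley--Eilenberg coalgebra of $\gl_n(I')$ is $\Sym(\Sigma\gl_n(I'))$. The Loday--Quillen--Tsygan map
\begin{gather*}
\theta\colon\Sym^{m+1}(\Sigma\gl_n(I'))\to C^\lambda_m(I'),\\
\Sigma X_0\cdots\Sigma X_m\mapsto\sum_{\sigma\in S_m}\pm\operatorname{tr}(X_0\otimes X_{\sigma(1)}\otimes\dots\otimes X_{\sigma(m)})
\end{gather*}
lowers degree and level by one and anticommutes with the differentials; see \cite[Section 10.2]{Lo}. Define the filtered coalgebra
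\[
\cC_n(I')=\Sym\big(\Sigma\gl_n(I')\oplus C^\lambda(I')\big).
\]
Its differential $D$ is the coderivation whose components are the Chevalley--Eilenberg differential, the map $\theta$ and the differential $\partial$ of $C^\lambda(I')$. We write $\overline\cC_n(I')$ for the reduced part. The following is a form of the computation in \cite{LQ,Ts,Hn}.

\begin{lem}\label{lem:LQT}
Let $n\geq\nu+q+1$. In levels at most $\nu+1$, there is a natural level-preserving isomorphism of complexes
\[
\big(\cC_n(I')\otimes\gl_n(\Q)^{\otimes q}\big)^{GL_n}\cong
\Sym\big(\Sigma C^\lambda(I')\oplus C^\lambda(I')\big)\otimes\Q[S_q]\otimes\Br(I')^{\otimes q}.
\]
The first factor on the right is the symmetric algebra on the cone of the identity of $C^\lambda(I')$.
\end{lem}

\begin{proof}
We identify invariants with coinvariants, and call the $q$ extra factors marked. An element of level at most $\nu+1$ involves at most $n$ matrix factors in all. For $i\leq n$, the coinvariants of $\gl_n(\Q)^{\otimes i}$ have the basis $E_{1\sigma(1)}\otimes\dots\otimes E_{i\sigma(i)}$, where $\sigma\in S_i$.

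Decompose $\sigma$ into cycles. A cycle without marked factors gives an element of $\Sigma C^\lambda(I')$. Cutting the other cycles at the marked factors gives $q$ words in $\Br(I')$ and a permutation of the marked factors. The Lie bracket multiplies adjacent unmarked letters, and so it induces the differentials of $C^\lambda(I')$ and $\Br(I')$. The map $\theta$ vanishes on a set of these matrix units unless they form a whole cycle. So it induces the identity $\Sigma C^\lambda(I')\to C^\lambda(I')$.
\end{proof}

Every irreducible representation of $GL_n$ occurring in $F_\nu\cC_n(I')$ occurs in $\gl_n(\Q)^{\otimes\nu}$. Its multiplicity complex is a natural direct summand of the complex in Lemma \ref{lem:LQT} with $q=\nu$. The symmetric algebra on the cone contracts onto $\Q$ by a homotopy which raises the level by one. We draw two consequences.

First, put $\cC=\cC_{11}(I)$, and apply the lemma to $\gr I$ with $\nu=q=5$. Together with Lemma \ref{lem:bar}, it shows that
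\begin{equation}\label{eq:finite}
H(\gr\overline\cC)\ \text{ is zero in level $0$ and finite dimensional in levels $1,\dots,5$.}
\end{equation}

Second, let $\eta$ be a positive power of $\zeta$. The inclusion $\Br(\eta^2R')\to\Br(\eta R')$ is null-homotopic on the reduced part, by the homotopy
\[
[x_1|x_2|\cdots|x_m]\longmapsto\pm[\eta\,|\,\eta^{-1}x_1|x_2|\cdots|x_m].
\]
Hence, for $n\geq2\nu+1$, the inclusion $\iota\colon F_\nu\overline\cC_n(\eta^2R')\to\overline\cC_n(\eta R')$ satisfies
\begin{equation}\label{eq:null}
\iota=D\mathsf h+\mathsf hD,\qquad\text{where $\mathsf h$ raises the level by at most one.}
\end{equation}

Let $\pi\colon\cC\to\Sym(\Sigma\gl_{11}(I))$ be the projection.

\begin{prop}\label{prop:lift}
For each $\ell\geq1$, there is an element $x'\in F_{4\ell+1}\overline\cC$ such that $Dx'$ lies in the primitive subspace $C^\lambda(I)$ and $S^\ell[\tau_*\theta\pi x']\neq0$ in $HC_*(\cR)$.
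\end{prop}

\begin{proof}
Put $\nu=4\ell+1$. Choose $n=2^j\geq2\nu+1$, and put $\eta=\zeta^{2j}$. Let $z\in F_{4\ell}C^\lambda(\eta^2R')$ be the cycle given by Proposition \ref{prop:tower}. Under Lemma \ref{lem:LQT} with $q=0$, the element $\Sigma z$ corresponds to some $x\in F_\nu\Sym(\Sigma\gl_n(\eta^2R'))$ with $Dx=z$ and $\theta x=z$.

The homomorphism \eqref{eq:phi}, followed by the inclusion of $I$ as the upper left corner, gives a map of filtered differential coalgebras
\[
f\colon\cC_n(\eta R')\longrightarrow\Sym(\Sigma\gl_n(\eta R'))\longrightarrow\Sym(\Sigma\gl_{11}(I)).
\]
Put $K=\theta f\mathsf h$. This map does not raise the level, and \eqref{eq:null} gives
\begin{equation}\label{eq:K}
KD=\theta f\iota+\partial K .
\end{equation}
The subcomplex $F_\nu\cC_n(\eta^2R')$ is a subcoalgebra. Since $\cC$ is cofree, there is a unique coalgebra map $\Psi\colon F_\nu\cC_n(\eta^2R')\to\cC$ with $\pi\Psi=f\iota$ whose component in $C^\lambda(I)$ is $K$. Equation \eqref{eq:K} says that $\Psi$ commutes with $D$. Also, $\Psi$ does not raise the level.

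Put $x'=\Psi(x)$. Since $z$ is primitive and $f(z)=0$, we have $Dx'=\Psi(z)=Kz\in C^\lambda(I)$. Finally, $\tau_*\theta\pi x'=\tau_*\theta fx=z$, because $\tau_*\varphi_*$ is the generalized trace.
\end{proof}

\subsection{A finite complex}
Let $\cQ(\cC)$ be Quillen's dg Lie algebra, which is free on $\Sigma^{-1}\overline\cC$; see \cite[Section 22]{FHT}. It is of finite type, its generators have positive degree, and its differential lowers the level by at least one.

Let $d_0$ be the differential of $\gr\Sigma^{-1}\overline\cC$. Choose a decomposition
\[
\Sigma^{-1}\overline\cC=V\oplus Y\oplus d_0Y,
\]
homogeneous for degree and level, with $d_0V=0$ and $d_0$ injective on $Y$. Consider the Lie endomorphism which fixes $V\oplus Y$ and sends $d_0y$ to $dy$ for $y\in Y$. It does not raise the level and is unipotent on indecomposables. Hence it is an automorphism, and by finite type its inverse does not raise the level either. Dividing by the ideal generated by $Y$ and $dY$ therefore gives a quasi-isomorphism
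\[
\varpi\colon\cQ(\cC)\longrightarrow(\mathbb L(V),d)
\]
which does not raise the level. Here $\mathbb L(V)$ is the free Lie algebra on $V\cong\Sigma^{-1}H(\gr\overline\cC)$. By \eqref{eq:finite}, the levels in $V$ are non-negative, and the part of $V$ of level at most $4$ is finite dimensional. This part generates a dg Lie subalgebra $L\subset\mathbb L(V)$. Note that $L$ does not depend on $\ell$.

\begin{prop}\label{prop:skeleton}
The operator $S$ is not nilpotent on the reduced cyclic homology of $UL$.
\end{prop}

\begin{proof}
Fix $\ell$ and take $x'$ from Proposition \ref{prop:lift}. Form $\cC'=\cC\oplus\Q e$, where $e$ is primitive, has level $4\ell+1$ and satisfies $De=Dx'$. Then $x'-e$ is a cycle. The map $\pi$ extends to $\cC'$ by $\pi e=0$, and it is adjoint to a Lie map $\cQ(\cC')\to\gl_{11}(I)$.

Apply to $x'-e$ the unit $\cC'\to\Sym(\Sigma\cQ(\cC'))$ of Quillen's adjunction. Then apply the map $\theta$ with $n=1$ for the augmentation ideal of $U\cQ(\cC')$. We obtain a class $\omega$ in the reduced cyclic homology of $U\cQ(\cC')$. The homomorphism $U\cQ(\cC')\to M_{11}(R)$, the generalized trace and $\tau_*$ carry $\omega$ to $[\tau_*\theta\pi x']$. These maps commute with $S$, so $S^\ell\omega\neq0$.

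The map $\varpi$ extends to a quasi-isomorphism
\[
\cQ(\cC')\longrightarrow L'=\mathbb L(V\oplus\Q\,\Sigma^{-1}e)
\]
which does not raise the level. We use it to regard $\omega$ as a class for $UL'$. The unit sends $x'-e$ to a sum of words in $\Sigma\cQ(\cC')$ of level at most $4\ell+1$, and each word contains at least one suspension. So $\omega$ is represented by tensors in which the levels of the entries add up to at most $4\ell$.

Give a generator of $L'$ of level $i$ the weight $\lfloor i/5\rfloor$. For $\ell\geq2$, the generators of weight zero are those of $L$. The differential does not raise the weight, because $\sum_j\lfloor i_j/5\rfloor\leq\lfloor\sum_ji_j/5\rfloor$. Let $\Phi_i$ be the part of weight at most $i$ of the reduced cyclic complex of $UL'$. Then $\Phi_0$ is the reduced cyclic complex of $UL$, and $\omega$ comes from $\Phi_w$, where $w=\lfloor4\ell/5\rfloor$.

For $i>0$, the quotient $\Phi_i/\Phi_{i-1}$ is the part of weight $i$ of the cyclic complex of a weight-graded chain algebra. By (G1), $S$ vanishes on its homology. So $S$ carries the image of $H(\Phi_i)$ into the image of $H(\Phi_{i-1})$. Thus $S^w\omega$ is the image of a class $\omega_0\in H(\Phi_0)$, and $S^{\ell-w}\omega_0\neq0$. Since $\ell-w\geq\ell/5$ and $\ell$ is arbitrary, the result follows.
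\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
The finitely generated Lie algebra $L$ is the Quillen model of a simply-connected finite complex $X$. By (G2) and Proposition \ref{prop:skeleton}, $h(X)=\infty$. Choose a compact smooth manifold with connected boundary which is homotopy equivalent to $X$, for instance a regular neighborhood in a Euclidean space of large dimension. Its double $M$ is a simply-connected closed manifold, and $X$ is a homotopy retract of $M$. Hence $h(M)\geq h(X)=\infty$.
\end{proof}

\appendix

\section{A BV-exact manifold without positive weights}\label{app}

Let $\mathcal B=\wedge(x_1,x_2,y_1,y_2,y_3)$, with generators of degrees $10,12,41,43,45$ and with
\[
dx_1=dx_2=0,\qquad dy_1=x_1^3x_2,\qquad dy_2=x_1^2x_2^2,\qquad dy_3=x_1x_2^3 .
\]
Consider the cocycle
\[
f=x_2(y_1x_2-x_1y_2)(y_2x_2-x_1y_3)+x_1^{12}+x_2^{10}
\]
of degree $120$. The example of Arkowitz and Lupton is $\mathcal B\otimes\wedge(z_0)$ with $dz_0=f$. It admits no positive weights; see \cite[Example 5.2]{AL} and \cite[Appendix A]{KNWY}. We define $A=\mathcal B\otimes\wedge(e,z,v_1,v_2,v_3)$ by
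\[
|e|=122,\quad de=0,\quad dz=ef,\quad dv_1=x_1^{26},\quad dv_2=x_2^{21},\quad dv_3=e^2 .
\]

\begin{prop}
The algebra $A$ is the minimal model of an elliptic closed manifold which is BV-exact and admits no positive weights.
\end{prop}

\begin{proof}
The pure differentials of $v_1,v_2,v_3$ show that $A$ is elliptic. Its formal dimension is $982$, so it is realized by a closed manifold.

Give $e$ and $z$ weight $1$, give $v_3$ weight $2$, and give the other generators weight $0$. The part of weight zero is the pure algebra $\mathcal B\otimes\wedge(v_1,v_2)$, which has positive weights. Two applications of Lemma \ref{lem:weights} give $h(A)\leq1$.

Suppose that $A$ admits positive weights, and let $\vartheta$ be the derivation which multiplies by the weight. The subalgebra $\mathcal B$ is generated by the elements of degree at most $45$, so it inherits positive weights. Since $|z|=241$ and $|v_i|>241$, we have
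\[
\vartheta e=\alpha e+b,\qquad\vartheta z=\beta z+eb'+b''
\]
with $\alpha,\beta\in\Q$ and $b,b',b''\in\mathcal B$. Comparing the coefficients of $e$ in $d\vartheta z=\vartheta(ef)$ gives $\vartheta f=(\beta-\alpha)f+db'$. Hence $f$ is cohomologous in $\mathcal B$ to a weight-homogeneous cocycle. Replacing $f$ by this cocycle does not change the isomorphism type of $\mathcal B\otimes\wedge(z_0)$. That algebra then admits positive weights, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Arkowitz and G. Lupton, Rational obstruction theory and rational homotopy sets, Math. Z. 235 (2000), 525--539.

\bibitem{Ba} J. Barge, Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes, Ann. Sci. \'Ecole Norm. Sup. (4) 9 (1976), 469--501.

\bibitem{Br} K. S. Brown, Finiteness properties of groups, J. Pure Appl. Algebra 44 (1987), 45--75.

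\bibitem{BF} D. Burghelea and Z. Fiedorowicz, Cyclic homology and algebraic $K$-theory of spaces II, Topology 25 (1986), 303--317.

\bibitem{CS} M. Chas and D. Sullivan, String topology, arXiv:math/9911159.

\bibitem{Co} Y. Cornulier, On the Koszul map of Lie algebras, arXiv:1403.3895.

\bibitem{EM} A. Engel and M. Marcinkowski, Burghelea conjecture and asymptotic dimension of groups, arXiv:1610.10076.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, Rational Homotopy Theory, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{GS} \'E. Ghys and V. Sergiescu, Sur un groupe remarquable de diff\'eomorphismes du cercle, Comment. Math. Helv. 62 (1987), 185--239.

\bibitem{Go} T. G. Goodwillie, Cyclic homology, derivations, and the free loopspace, Topology 24 (1985), 187--215.

\bibitem{Ha} S. Halperin, Finiteness in the minimal models of Sullivan, Trans. Amer. Math. Soc. 230 (1977), 173--199.

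\bibitem{Hn} P. Hanlon, On the complete $GL(n,\mathbf C)$-decomposition of the stable cohomology of $\gl_n(A)$, Trans. Amer. Math. Soc. 308 (1988), 209--225.

\bibitem{KNWY} K. Kuribayashi, T. Naito, S. Wakatsuki and T. Yamaguchi, A reduction of the string bracket to the loop product, Algebr. Geom. Topol. 24 (2024); arXiv:2109.10536.

\bibitem{Lo} J.-L. Loday, Cyclic Homology, 2nd ed., Grundlehren der mathematischen Wissenschaften 301, Springer, 1998.

\bibitem{LQ} J.-L. Loday and D. Quillen, Cyclic homology and the Lie algebra homology of matrices, Comment. Math. Helv. 59 (1984), 565--591.

\bibitem{Su} D. Sullivan, Infinitesimal computations in topology, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem{Ts} B. L. Tsygan, The homology of matrix Lie algebras over rings and the Hochschild homology, Russian Math. Surveys 38 (1983), no. 2, 198--199.

\bibitem{VP} M. Vigu\'e-Poirrier, Homologie cyclique des espaces formels, J. Pure Appl. Algebra 91 (1994), 347--354.

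\bibitem{VB} M. Vigu\'e-Poirrier and D. Burghelea, A model for cyclic homology and algebraic $K$-theory of $1$-connected topological spaces, J. Differential Geom. 22 (1985), 243--253.

\end{thebibliography}

\end{document}
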